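# Laplace operators and the Plancherel measure on the quantum pseudo-unitary group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the joint spectral measure of the Laplace operators in the regular representation of the quantum pseudo-unitary group $U_q(p,r)$, for every signature, every $K$-type and every $0<q<1$. It has the form of Harish-Chandra's Plancherel measure. The density is a Weyl denominator times elliptic functions, which replace $\tanh$ and $\coth$, and the multiplicities are integers given by Blattner's formula. Besides $q$-analogues of all the classical series, there are series without a classical counterpart. The fibres of the spectral decomposition are finite sums of irreducible representations. In particular, $U_q(p,r)$ has discrete series, and we list their infinitesimal characters.

## I. INTRODUCTION

Harmonic analysis on $\mathbb C^n$ depends on the signature of the Hermitian form. For a definite form the isometry group is compact, and functions on the sphere expand in harmonic polynomials. For signature $(p,r)$ the isometry group $G=U(p,r)$ is noncompact. Its Laplace operators, the central elements of the enveloping algebra, have a mixed spectrum on $L^2(G)$, described by Harish-Chandra's Plancherel formula (Ref. 1). For $p\ge r$ there are $r+1$ series of representations. The $m$th series has $m$ continuous parameters, and its density is a polynomial times $m$ factors $\tanh$ or $\coth$. For $m=0$ one gets the discrete series, whose restriction to $K=U(p)\times U(r)$ is given by Blattner's formula (Ref. 2).

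Iorgov and Klimyk (Ref. 3) developed the $q$-analogue of the definite theory on the quantum complex vector space. Here we treat the indefinite theory on the whole isometry group. We use the quantization of real groups by Drinfeld doubles of coideals, due to De Commer and Dzokou Talla (Refs. 4 and 5), which comes with a regular representation.

Plancherel formulas are known for the complex semisimple quantum groups (Ref. 6), for the extended quantum $SU(1,1)$ (Ref. 7), and for scalar functions on the quantum matrix ball (Ref. 8). In the setting used here, the case $n=2$ is studied in Ref. 5 and leads to Askey–Wilson measures (Ref. 9). In higher rank, the orthogonality of Koornwinder polynomials covers the trivial $K$-type (Ref. 10) and certain special $K$-types (Ref. 11). To our knowledge, the measure has not been found for arbitrary $K$-types on any noncompact real form of $U_q(\mathrm{gl}_n)$ with $n>2$ and real $q$.

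We find it for all $U_q(p,r)$. Theorem 1 computes its moments in closed form. Theorem 2, the main result, solves this moment problem explicitly. Proposition 3 shows that the fibres have finite length, so the atoms of the measure are discrete series representations.

The Laplace operators are traces of quantum holonomies, as in Ref. 12. The moment formula has the shape of Verlinde's formula, and can be viewed as a lattice version of Bismut's heat kernel formula (Ref. 13). Its inversion uses a determinant identity of Okada's type (Ref. 14). The finiteness proof follows the classical method of Lepowsky (Ref. 15).

The result has one limitation. It determines the Plancherel measure up to the finite packets of irreducible representations that share an infinitesimal character. We do not separate the members of a packet.

Throughout, $0<q<1$, $n=p+r$, $p\ge r\ge1$, $d=p-r$ and $l'=n+1-l$. We put $\rho=(\frac{n-1}2,\dots,-\frac{n-1}2)$ and fix a real number $\gamma$ and $c=q^{2\gamma}$.

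## II. THE QUANTUM ALGEBRA $U_q(\mathrm{gl}_n)$ AND THE QUANTUM GROUP $U_q(p,r)$

Let $U=U_q(\mathrm{gl}_n)$ have generators $E_i,F_i$ and $\mathsf k_\lambda$, $\lambda\in\mathbb Z^n$, with

$$\Delta E_i=E_i\otimes \mathsf k_{\alpha_i}+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+\mathsf k_{-\alpha_i}\otimes F_i,\qquad E_i^*=\mathsf k_{\alpha_i}F_i$$

(Ref. 16). The letters $V,W$ denote finite-dimensional unitary $U$-modules with integral weights, and $\chi_V$ is the character of $V$. Let $\mathcal O$ be the Hopf $*$-algebra of their matrix coefficients, $u_V\in\mathcal O\otimes\operatorname{End}V$ the unitary corepresentations, and $h$ the Haar state.

The universal $R$-matrix $\mathcal R$ is $q^{(\mathrm{wt},\mathrm{wt})}$ plus terms that raise the weight in the first leg and lower it in the second. It satisfies $\mathcal R^*=\mathcal R_{21}$. We write $\mathcal R_{VW}$ when its first leg acts on $V$ and its second on $W$.

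Put $\operatorname{tr}_Vy=\operatorname{Tr}_V(y\,\mathsf k_{2\rho})$. Since $S^2=\operatorname{Ad}\mathsf k_{2\rho}$, the partial trace $\operatorname{tr}_V$ takes intertwiners to intertwiners, and

$$\operatorname{tr}_W(\mathcal R_{VW}^{-1}\,y\,\mathcal R_{VW})=\operatorname{tr}_Wy,\qquad y\in\operatorname{End}W.\tag1$$

We recall the standard facts on the reflection equation algebra (Refs. 16–18). The entries of the self-adjoint matrices $Z_V=\mathcal R_{21}\mathcal R\in U\otimes\operatorname{End}V$ span a $*$-subalgebra $\mathcal F\subset U$, which also contains the entries of $Z_V^{-1}$. Each $Z_V$ commutes with $\Delta(U)$, and

$$Z_{V\otimes W}=\mathcal R_{VW}^{-1}Z_W\mathcal R_{VW}Z_V=Z_V\mathcal R_{WV}Z_W\mathcal R_{WV}^{-1}.\tag2$$

We have $\Delta(\mathcal F)\subset\mathcal F\otimes U$. If the second leg of $\Delta$ acts on $V$, then $Z_W$ is sent to $\mathcal R_{WV}Z_W\mathcal R_{VW}$. Hence

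$$[Z_V,\ \mathcal R_{WV}Z_W\mathcal R_{VW}]=0 .\tag3$$

The characters of the center of $\mathcal F$ correspond to unordered $n$-tuples $x$ of nonzero numbers by

$$\operatorname{tr}_VZ_V\mapsto\chi_V(x),\qquad \operatorname{tr}_VZ_V^{-1}\mapsto\chi_V(x^{-1}).\tag4$$

The irreducible module $V_\lambda$ has $x=q^{2(\lambda+\rho)}$.

The Hermitian matrix

$$J=\sum_{l=1}^r\big((1-c)e_{ll}+\sqrt c\,(e_{ll'}+e_{l'l})\big)+\sum_{r<i\le p}e_{ii}$$

has eigenvalues $1$ and $-c$, with multiplicities $p$ and $r$. It solves (3) for $V=W=\mathbb C^n$ (Ref. 10), and so defines a $*$-character $Z_V\mapsto J_V$ of $\mathcal F$. The matrices

$$b_V=u_VJ_Vu_V^*,\qquad a_V=\mathcal R_{21}J_V\mathcal R$$

are the images of $Z_V$ under $*$-homomorphisms $\mathcal F\to\mathcal O$ and $\mathcal F\to U$. Denote the image algebras by $\mathcal B$ and $\mathcal K$. They are the coideal quantizations of the Grassmannian $U(n)/K$ and of the enveloping algebra of $K$ (Refs. 10 and 18).

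We have $\Delta(\mathcal B)\subset\mathcal O\otimes\mathcal B$ and $\Delta(\mathcal K)\subset\mathcal K\otimes U$. The matrix $a_V$ commutes with $\Delta(\mathcal K)$, so $J_V$ commutes with $\mathcal K$. Viewing $b\in\mathcal B$ as a functional on $U$, we deduce that

$$b(YX)=\varepsilon(X)\,b(Y),\qquad X\in\mathcal K,\ Y\in U.\tag5$$

Put $(b\triangleleft X)(Y)=b(XY)$. The quantum group $U_q(p,r)$ is given by the $*$-subalgebra $\mathcal D=\mathcal B\mathcal K\simeq\mathcal B\otimes\mathcal K$ of the Drinfeld double (Refs. 4 and 5). Its cross relations are

$$Xb=\sum\big(b\triangleleft S^{-1}(X_{(2)})\big)X_{(1)},\qquad X\in\mathcal K,\ b\in\mathcal B.\tag6$$

Equivalently, *each $b_V$ commutes with $\Delta(\mathcal K)$.*

## III. $K$-TYPES AND THE REGULAR REPRESENTATION

A *$K$-type* is an irreducible $\mathcal K$-module that occurs in some $V$. Through the map $\mathcal F\to\mathcal K$ it has a central character.

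**Proposition 1:** *The central character of a $K$-type $\sigma$ has the form*

$$x_\sigma=q^{n-1}\big(q^{2\sigma_1},q^{2(\sigma_2-1)},\dots,q^{2(\sigma_p-p+1)};\ -cq^{2\sigma_{p+1}},\dots,-cq^{2(\sigma_n-r+1)}\big),\tag7$$

*where $(\sigma_1,\dots,\sigma_n)$ is a highest weight of $K$. Every highest weight occurs. The trivial $K$-type has weight $0$.*

*Proof:* Let $V=\mathbb C^n$ and $Z=q^{n-1}Z_V$. On the summand $V_{\lambda+\varepsilon_i}$ of $V_\lambda\otimes V$, the operator $Z$ equals $x_i$. The partial trace of the projection onto this summand is the ratio of quantum dimensions

$$\prod_{j\ne i}\frac{qx_i-q^{-1}x_j}{x_i-x_j}.$$

Put $P(z)=\prod_j(z-x_j)$, regarded as a polynomial with central coefficients. Then the identities

$$q^n+(q-q^{-1})\operatorname{tr}_V\frac Z{z-Z}=q^n\prod_j\frac{z-q^{-2}x_j}{z-x_j},\qquad \Delta(P(z))(z-Z)=P(z)(z-q^2Z)\tag8$$

hold on every $V_\lambda$, the first as a series in $z^{-1}$. Hence they hold in $\mathcal F$.

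For the trivial $K$-type, $Z=q^{n-1}J$. So the product in (8) has only the simple poles $q^{n-1}$ and $-cq^{n-1}$. Thus $x$ consists of two geometric progressions of ratio $q^{-2}$ starting at these points. Their lengths add up to $n$. The equality $\sum x_j=\operatorname{tr}_VJ$ then shows that the lengths are $p$ and $r$.

Suppose that $\sigma$ satisfies (7). The operator $Z$ on $\sigma\otimes V$ is self-adjoint, and $\operatorname{tr}_V$ is faithful. By the first identity in (8), the eigenvalues of $Z$ are exactly those $x_i$ for which adding $\varepsilon_i$ to the weight of $\sigma$ gives a highest weight of $K$. By the second, the corresponding eigenspace has the central character of this new weight. Tensoring with $\det^{-1}$ multiplies $x$ by $q^{-2}$. Every irreducible $U$-module occurs in some $V^{\otimes N}\otimes\det^{-M}$, so the proposition follows by induction. ∎

We write $x_0$ for the tuple (7) of weight $0$. We write $\sigma^{\rm cl}$ for the irreducible representation of $K$ with highest weight $(\sigma_1,\dots,\sigma_n)$, and $\chi_\sigma$ for its character.

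A *unitary representation* of $U_q(p,r)$ is an orthogonal sum of $K$-types together with a bounded $*$-action of $\mathcal B$ satisfying (6).

By the invariance of $h$, the map $\mathsf E(bX)=h(b)X$ is a $*$-preserving $\mathcal K$-bimodule map $\mathcal D\to\mathcal K$. Hence the induced module $\mathcal D\otimes_{\mathcal K}\sigma=\mathcal B\otimes\sigma$ has the invariant scalar product

$$\langle b\otimes\xi,b'\otimes\xi'\rangle=h(b^*b')\langle\xi,\xi'\rangle .$$

Its completion $L^2(\sigma)$ is the space of square integrable sections of the homogeneous vector bundle with fibre $\sigma$. The regular representation is a direct sum of copies of the spaces $L^2(\sigma)$, with every $K$-type $\sigma$ occurring.

## IV. LAPLACE OPERATORS

Define

$$Y_V=b_V^{-1}a_V,\qquad C_V=\operatorname{tr}_VY_V\in\mathcal D .$$

**Proposition 2:** *The elements $C_V$ are central and self-adjoint, and $C_{V\otimes W}=C_VC_W$. They act on $L^2(\sigma)$ as bounded operators.*

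*Proof:* The matrix $Y_W$ commutes with $\Delta(\mathcal K)$, so $C_W$ commutes with $\mathcal K$. The matrix $b_V$ commutes with $\mathcal R_{WV}b_W\mathcal R_{VW}$ by (3), and with $\mathcal R_{WV}a_W\mathcal R_{VW}$ by (6). Hence it commutes with $\mathcal R_{VW}^{-1}Y_W\mathcal R_{VW}$. Applying $\operatorname{tr}_W$ and (1), we see that $C_W$ commutes with $\mathcal B$.

By (2),

$$Y_{V\otimes W}=b_V^{-1}\,(\mathcal R_{VW}^{-1}Y_W\mathcal R_{VW})\,a_V .$$

Another use of (1) gives $C_{V\otimes W}=C_VC_W$.

Let $V$ be irreducible, and let $\hat R$ be the braiding of $V\otimes V$. Then $\operatorname{tr}_2\hat R=\beta$ is a nonzero scalar, and $b_1$ commutes with $\hat Ra_1\hat R$. The scalar matrix $\hat R$ can be cycled under the trace, so

$$\beta\operatorname{tr}(b^{-1}a)=\operatorname{tr}_{12}(b_1^{-1}\hat Ra_1)=\operatorname{tr}_{12}(\hat Ra_1\hat R\,b_1^{-1}\hat R^{-1})=\operatorname{tr}_{12}(a_1\hat Rb_1^{-1})=\beta\operatorname{tr}(ab^{-1}).$$

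Since $C_V^*=\operatorname{tr}(ab^{-1})$, the element $C_V$ is self-adjoint.

Write $C_V=\sum b_iX_i$ with $b_i\in\mathcal B$ and $X_i\in\mathcal K$. By centrality,

$$C_V(b\otimes\xi)=\sum bb_i\otimes X_i\xi .\tag9$$

Right multiplication by an element of $\mathcal O$ is bounded for the norm $h(b^*b)^{1/2}$. So $C_V$ is bounded. ∎

The *Laplace operators* are the $C_j=C_{\Lambda^j\mathbb C^n}$, $j=1,\dots,n$. We write a point of their joint spectrum as the values of the elementary symmetric functions at an unordered tuple $t=(t_1,\dots,t_n)$, called the *infinitesimal character*. This tuple is stable under complex conjugation, and $C_V$ takes the value $\chi_V(t)$ on it.

Let $\mu_\sigma$ be the joint spectral measure of a unit vector $1\otimes\xi\in L^2(\sigma)$. This vector is cyclic and the $C_j$ are central. So $\mu_\sigma$ is of maximal spectral type in $L^2(\sigma)$.

**Theorem 1:** *For every irreducible $V$,*

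$$\int\chi_V(t)\,d\mu_\sigma(t)=\frac{\chi_V(x_\sigma)\,\chi_V(x_0^{-1})}{\chi_V(q^{2\rho})}.\tag{10}$$

*Proof:* Schur orthogonality gives

$$h(b_V^{-1})=h(u_VJ_V^{-1}u_V^*)=\frac{\operatorname{tr}_VJ_V^{-1}}{\operatorname{tr}_V1}\cdot1 .$$

By (4), this scalar is $\chi_V(x_0^{-1})/\chi_V(q^{2\rho})$. So $\mathsf E(C_V)$ is this scalar times $\operatorname{tr}_Va_V$, which acts on $\sigma$ as $\chi_V(x_\sigma)$. ∎

Through the elementary symmetric functions, $\mu_\sigma$ is a compactly supported measure on $\mathbb R^n$. It is therefore determined by (10).

## V. FINITENESS OF MULTIPLICITIES

Denote highest and lowest weight vectors by $\zeta_+$ and $\zeta_-$.

**Lemma 1:** *For any $K$-type $\tau$, the $\mathcal K$-module $\tau\otimes V_\lambda$ is generated by $\tau\otimes\zeta_+$.*

*Proof:* Put $V=V_\lambda$. The action of $\mathcal K$ on $\tau\otimes V$ is given by the entries of $a'_W=\mathcal R_{WV}a_W\mathcal R_{VW}$. Thus

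$$\mathcal R_{WV}=a'_W\,\mathcal R_{VW}^{-1}\,a_W^{-1}.$$

The last two factors preserve $\tau\otimes\zeta_+\otimes W$. Hence the entries of $\mathcal R_{WV}$, viewed as operators on $V$, map $\tau\otimes\zeta_+$ into the submodule it generates. As $W$ varies, these entries span the negative Borel subalgebra of $U$. ∎

**Lemma 2:** *If $V=\Lambda^j\mathbb C^n$ and $j\le r$, then $\langle\zeta_-|J_V$ is a nonzero multiple of $\langle\zeta_+|$.*

*Proof:* Let $i_1,\dots,i_j>p$. We claim that right multiplication by $J_{(\mathbb C^n)^{\otimes j}}$ takes the basis row with indices $i_1,\dots,i_j$ to a row of weight $\varepsilon_{i_1'}+\dots+\varepsilon_{i_j'}$. For $j=1$ this is read off from $J$.

For the induction step use the second formula in (2), with $W$ the last tensor factor. After the first matrix has acted, the first $j-1$ indices are at most $r$, and the last index exceeds $p$. No weight can be transferred between these two groups in the direction allowed by $\mathcal R_{WV}$, so $\mathcal R_{WV}$ acts diagonally. Then $J_W$ replaces $i_j$ by $i_j'$, and $\mathcal R_{WV}^{-1}$ preserves weights. This proves the claim. Restricting to $\Lambda^j\mathbb C^n$, on which $J_V$ is invertible, gives the lemma. ∎

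**Proposition 3:** *For all $K$-types $\sigma$ and $\tau$, the space $\mathcal M=\operatorname{Hom}_{\mathcal K}(\tau,\mathcal B\otimes\sigma)$ is a finitely generated module over $\mathbb C[C_1,\dots,C_r]$.*

*Proof:* Regard $T\in\mathcal M$ as an element of $\mathcal B\otimes\operatorname{Hom}(\tau,\sigma)$. Restricting functions to the diagonal torus gives a Laurent polynomial $T(v)$ with values in $\operatorname{Hom}(\tau,\sigma)$. The algebra $\mathcal B$ is generated by the entries of $b_{\mathbb C^n}$. So all exponents of $T(v)$ lie in the lattice spanned by the $\varepsilon_l-\varepsilon_{l'}$, $l\le r$. Order the exponents lexicographically.

We claim that for $T\neq0$ the polynomial $T(v)$ is nonzero and has a dominant leading exponent. The Peter–Weyl components $T_\lambda$ of $T$ belong to $\mathcal M$, and each is a linear function on $\operatorname{End}V_\lambda$. The exponents of $T_\lambda(v)$ are weights of $V_\lambda$, and the coefficient of $v^\lambda$ is $T_\lambda(|\zeta_+\rangle\langle\zeta_+|)$. It suffices to show that $T_\lambda=0$ when this coefficient vanishes.

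In that case, (5) and Lemma 1 for trivial $\tau$ give $T_\lambda(|\zeta_+\rangle\langle\eta|)=0$ for all $\eta$. By (6), the $\mathcal K$-linearity of $T_\lambda$ means that

$$\sum X_{(1)}\,T_\lambda\big(S^{-1}(X_{(2)})Y\big)=T_\lambda(Y)X,\qquad X\in\mathcal K .$$

It follows that

$$\xi\otimes\zeta\mapsto T_\lambda\big(\mathsf k_{-2\rho}|\zeta\rangle\langle\eta|\big)\xi$$

is a $\mathcal K$-linear map $\tau\otimes V_\lambda\to\sigma$. It vanishes on $\tau\otimes\zeta_+$, so it is zero by Lemma 1. The claim follows.

The leading exponents therefore lie in the free semigroup $\Gamma$ generated by $\omega_j=\sum_{l\le j}(\varepsilon_l-\varepsilon_{l'})$, $j\le r$. By (9), we have $(C_VT)(v)=C_V(v)T(v)$, where

$$C_V(v)=\operatorname{tr}_V(vJ_V^{-1}v^{-1}a_V).$$

For $V=\Lambda^j\mathbb C^n$, $j\le r$, the largest possible exponent is $\omega_j$. Its coefficient is a nonzero multiple of

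$$\langle\zeta_+|J_V^{-1}|\zeta_-\rangle\,\langle\zeta_-|a_V|\zeta_+\rangle .$$

By Lemma 2 and the triangularity of $\mathcal R$, this is a nonzero multiple of some $\mathsf k_\nu$. So it is invertible on $\sigma$.

Thus the leading terms of $C_1,\dots,C_r$ make $\mathbb C[\Gamma]\otimes\operatorname{Hom}(\tau,\sigma)$ a free module of finite rank over the polynomial ring in $r$ variables. The leading terms of the elements of $\mathcal M$ span a submodule, which is finitely generated. Since $\Gamma$ is well ordered, $\mathcal M$ is finitely generated too. ∎

**Corollary 1:** *Disintegrate $L^2(\sigma)=\int^\oplus L^2(\sigma)_t\,d\mu_\sigma(t)$ over the Laplace operators. Almost every fibre is a finite direct sum of irreducible unitary representations. Each of them contains $\sigma$, and contains every $K$-type with finite multiplicity.*

*Proof:* By Proposition 3, the Laplace operators have bounded spectral multiplicity on each isotypic component of $L^2(\sigma)$. So the isotypic components of almost every fibre are finite-dimensional. The $\sigma$-component is cyclic, so the commutant of the fibre acts faithfully on it. The commutant is therefore finite-dimensional. ∎

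## VI. REDUCTION TO RANK ONE

For $\Lambda\in\mathbb Z^n$ with distinct entries put

$$A_\Lambda(t)=\det(t_i^{\Lambda_j}),\qquad A(t)=\prod_{i<j}(t_i-t_j).$$

By the Weyl character formula, (10) says that

$$\int\frac{A_\Lambda(t)}{A(t)}\,d\mu_\sigma=\frac{A(q^{2\rho})}{A(x_\sigma)A(x_0^{-1})}\,\Phi(\Lambda),\qquad \Phi(\Lambda)=\frac{A_\Lambda(x_\sigma)A_\Lambda(x_0^{-1})}{A_\Lambda(q^{2\rho})}.\tag{11}$$

Put $y_j=q^{2\Lambda_j}$. Let $\operatorname{Alt}$ denote the alternating sum over all permutations of $\Lambda$, and let

$$g(y,y')=\frac{(y'/y)^{d/2}}{(y/y')^{1/2}-(y'/y)^{1/2}} .$$

Signs written as $\pm$ do not depend on $\Lambda$.

**Lemma 3:** *We have*

$$\Phi(\Lambda)=\pm\frac1{r!}\operatorname{Alt}\Big\{\chi_\sigma(y)\prod_{r<i\le p}y_i^{\rho_i}\ \prod_{l=1}^rg(y_l,y_{l'})\Big(1-(-1)^{\Lambda_l+\Lambda_{l'}}(y_{l'}/y_l)^\gamma\Big)\Big\}.\tag{12}$$

*Proof:* For arbitrary numbers $\beta_j$ we first prove the identity

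$$\det\big[\,y_j^k\ (k<p)\ \big|\ \beta_jy_j^k\ (k<r)\,\big]_{j\le n}=\pm\prod_{i\le p<j}(y_i-y_j)\cdot\det\Big[\,\frac{\beta_j-\beta_i}{y_i-y_j}\ (j>p)\ \Big|\ y_i^k\ (k<d)\,\Big]_{i\le p}.\tag{13}$$

Here the exponents $k$ start from $0$, and the conditions in parentheses index the columns.

Let $A'$ and $A''$ be the Vandermonde products of the first $p$ and the last $r$ variables. Put $\pi(y)=\prod_{j>p}(y-y_j)$ and $\pi_j(y)=\pi(y)/(y-y_j)$. On the left of (13), pass to the columns $\pi_j$, $\beta\pi_j$ $(j>p)$ and $y^k\pi$ $(k<d)$. This multiplies the determinant by $\pm A''^2$. Subtract $\beta_j$ times the column $\pi_j$ from the column $\beta\pi_j$. Each row $j>p$ now has the single nonzero entry $\pi_j(y_j)$, and the product of these entries is $\pm A''^2$. The remaining $p\times p$ matrix is the one on the right of (13), with row $i$ multiplied by $\pi(y_i)$ and some column signs changed. This proves (13).

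Take $\beta_j=(-c)^{-\Lambda_j}$. By (7), the symmetric function $A_\Lambda(x_0^{-1})/A_\Lambda(q^{2\rho})$ is $\pm$ the left side of (13) divided by $A(y)$. So it is $\pm$ the last determinant in (13) divided by $A'A''$. On the other hand, Laplace expansion gives

$$A_\Lambda(x_\sigma)=\frac1{p!\,r!}\operatorname{Alt}\Big\{A'A''\,\chi_\sigma(y)\prod_{i\le p}y_i^{(1-d)/2}\prod_{j>p}y_j^{(1+d)/2}\beta_j^{-1}\Big\}.$$

Move the symmetric factor under $\operatorname{Alt}$ and cancel $A'A''$. Apart from the determinant, the remaining expression is symmetric in the first $p$ variables. So the $p!$ terms of the determinant contribute equally. Keeping the term that pairs $l$ with $l'$, we obtain (12). ∎

We need notation for coefficients. Let $f$ be a finite sum of monomials with real exponents, divided by a product of differences $y_i-y_j$. Let $\lambda$ be a real vector with distinct entries. Then $[f]_\lambda$ denotes the coefficient of $y^\lambda$ in the expansion of $f$ in powers of the ratios $y_j/y_i$ with $\lambda_i>\lambda_j$. We also put

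$$\operatorname{sg}\lambda=\operatorname{sign}A(\lambda),\qquad P(w,\theta)=\frac{\sin\theta}{w+w^{-1}-2\cos\theta}.$$

**Lemma 4:** *Let $a,b\in\mathbb R$ and $\eta=\pm1$, and let*

$$f(y,y')=\frac{y^ay'^b}{(y/y')^{1/2}-(y'/y)^{1/2}}.$$

*For distinct integers $\Lambda,\Lambda'$ and $y=q^{2\Lambda}$, $y'=q^{2\Lambda'}$, we have*

$$\eta^{\Lambda+\Lambda'}\big(f(y,y')-f(y',y)\big)=\int\big(t^\Lambda t'^{\Lambda'}-t^{\Lambda'}t'^{\Lambda}\big)\,d\phi(t,t'),$$

*where $\phi$ is the sum of the following two parts:*

*(a) the measure $\frac i\pi\sum_{j\ \mathrm{odd}}P(\eta q^{a-b+j},\theta)\,d\theta$ on the arc $(t,t')=q^{a+b}(e^{i\theta},e^{-i\theta})$, $0<\theta<\pi$;*

*(b) finitely many atoms, of mass $[f]_{(\alpha,\beta)}$, at the points $\eta(q^{2\alpha},q^{2\beta})$ with $\alpha\ne\beta$.*

*Proof:* By antisymmetry we may assume that $N=\Lambda-\Lambda'>0$. Put $z=\eta q^{a-b}$. The left side is $q^{(a+b)(\Lambda+\Lambda')}$ times

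$$\frac{z^N+z^{-N}}{q^N-q^{-N}}=-\sum_{j=1,3,\dots}\big((zq^j)^N+(z^{-1}q^j)^N\big).$$

For real $w$ with $0<|w|\le1$,

$$w^N=\frac2\pi\int_0^\pi P(w,\theta)\sin N\theta\,d\theta .$$

For $|w|>1$, write $w^N=(w^N-w^{-N})+w^{-N}$ and use $P(w,\theta)=P(w^{-1},\theta)$. The integrals add up to (a).

The terms with $|zq^j|>1$ leave atoms of mass $-1$ at $(\alpha,\beta)=(a+\frac j2,b-\frac j2)$, where $\alpha<\beta$. The terms with $|z^{-1}q^j|>1$ leave atoms of mass $1$ at $(\alpha,\beta)=(a-\frac j2,b+\frac j2)$, where $\alpha>\beta$. These masses are the coefficients in (b). ∎

## VII. THE PLANCHEREL MEASURE

We first recall the classical multiplicities. For two blocks of $a$ and $b$ variables put

$$\mathsf R_{a,b}(y)=\prod_{i<j}\big((y_i/y_j)^{1/2}-(y_j/y_i)^{1/2}\big)^{\pm1},$$

with exponent $1$ if $i$ and $j$ lie in the same block and $-1$ otherwise. Let $\pi_\lambda$ be the discrete series representation of $U(a,b)$ with Harish-Chandra parameter $\lambda=(\alpha;\beta)$. Blattner's formula (Ref. 2) states that the representation of $U(a)\times U(b)$ with character $\chi$ occurs in $\pi_\lambda$ with multiplicity

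$$\operatorname{sg}(\lambda)\,[\chi\,\mathsf R_{a,b}]_\lambda .\tag{14}$$

We also allow $\alpha$ and $\beta$ to lie in different cosets of $\mathbb Z$, and then define the multiplicities of $\pi_\lambda$ by (14). These are still the multiplicities of a nonzero representation. Indeed, shift all entries of $\alpha$ together until they first become congruent to those of $\beta$. Up to a twist by a character, (14) then becomes Blattner's formula for a discrete series representation, or for a limit of discrete series, attached to the same chamber (Ref. 19).

Let $m,k\ge0$ with $m+k\le r$, and put $p_1=p-m-k$ and $r_1=r-m-k$. A *parameter of type $(m,k)$* consists of:

- integers $s_1,\dots,s_m$ and angles $0<\theta_1<\dots<\theta_m<\pi$;
- a vector $\lambda=(\alpha;\beta)$ with $p_1+r_1$ distinct entries, all in $\frac{n-1}2+\mathbb Z$;
- a vector $\lambda'=(\alpha';\beta')$ with $k+k$ distinct entries, those of $\alpha'$ in $\frac{n-1}2-\gamma+\mathbb Z$ and those of $\beta'$ in $\frac{n-1}2+\gamma+\mathbb Z$.

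Each of $\alpha,\beta,\alpha',\beta'$ is decreasing. The parameter determines the infinitesimal character

$$t=\{q^{s_l}e^{\pm i\theta_l}\}\cup\{q^{2\lambda_i}\}\cup\{-q^{2\lambda'_i}\}.$$

Let $\mathcal T$ be the set of all such $t$. Each $t\in\mathcal T$ comes from finitely many parameters, all of the same type.

Consider the block diagonal subgroup

$$H=U(1)^m\times\big(U(p_1)\times U(r_1)\big)\times\big(U(k)\times U(k)\big)\subset K,$$

where $U(1)^m$ is embedded diagonally in $U(p)\times U(r)$. Let $\xi_s$ be the character of $U(1)^m$ with exponents $s_l$, and put $\delta=\gamma+d/2$. Define the nonnegative integer

$$M_\sigma(t)=\sum\dim\operatorname{Hom}_H\Big(\sigma^{\rm cl},\ \xi_s\boxtimes\pi_\lambda\boxtimes\big(\pi_{\lambda'}\otimes({\det}^{\delta}\boxtimes{\det}^{-\delta})\big)\Big),\tag{15}$$

where the sum runs over the parameters that give $t$. For $k=0$, this is the multiplicity of $\sigma^{\rm cl}$ in the corresponding packet of tempered representations of the classical group $U(p,r)$.

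Finally, put

$$D(t)=\prod_{i<j}\frac{|t_i-t_j|}{|t_it_j|^{1/2}},$$

$$\vartheta_s(\theta)=\sum_{j\in s+n+1+2\mathbb Z}\left(\frac{\sin\theta}{q^j+q^{-j}-2\cos\theta}+\frac{\sin\theta}{cq^j+c^{-1}q^{-j}+2\cos\theta}\right).$$

The function $\vartheta_s$ is elliptic, and it is positive on $(0,\pi)$.

**Theorem 2:** *For every $K$-type $\sigma$, the measure $\mu_\sigma$ is concentrated on $\mathcal T$. On the points of type $(m,k)$ it is*

$$\boxed{\,d\mu_\sigma(t)=\frac{D(q^{2\rho})}{D(x_0)\,D(x_\sigma)}\;M_\sigma(t)\;D(t)\prod_{l=1}^m\vartheta_{s_l}(\theta_l)\,\frac{d\theta_l}{\pi}\,}\tag{16}$$

*with counting measure in the discrete variables.*

*Proof:* Expand $\chi_\sigma$ in (12) as a sum of monomials $y^\nu$ over the weights $\nu$ of $\sigma^{\rm cl}$. For each $\nu$, the expression under $\operatorname{Alt}$ is a product of the monomials $y_i^{\nu_i+\rho_i}$, $r<i\le p$, and of $r$ functions of the pairs $(\Lambda_l,\Lambda_{l'})$. Each of these functions is the difference of two functions from Lemma 4, with

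$$(\eta,a,b)=\Big(1,\ \nu_l-\frac d2,\ \nu_{l'}+\frac d2\Big)\qquad\text{and}\qquad(\eta,a,b)=(-1,\ \nu_l-\delta,\ \nu_{l'}+\delta).$$

The corresponding measure on the pairs $(t_l,t_{l'})$ has three parts:

- the continuous part $\frac i\pi\vartheta_s(\theta)\,d\theta$, where $s=\nu_l+\nu_{l'}$;
- atoms at pairs of positive numbers;
- atoms at pairs of negative numbers.

To the monomial $y_i^{\nu_i+\rho_i}$ we assign the unit mass at $t_i=q^{2(\nu_i+\rho_i)}$. Multiply these measures, sum over $\nu$, and divide by $r!$. This gives a measure $\psi$ on ordered $n$-tuples such that

$$\Phi(\Lambda)=\pm\int A_\Lambda(t)\,d\psi(t).$$

The function $\vartheta_s(\theta)\sin\theta$ is bounded. So $A(t)\,d\psi$ is a finite complex measure with compact support, carried by tuples that are stable under conjugation. By (11) and the uniqueness of measures with given moments, $\mu_\sigma$ is the image on unordered tuples of

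$$\pm\frac{A(q^{2\rho})}{A(x_\sigma)A(x_0^{-1})}\,A(t)\,d\psi(t).\tag{17}$$

We compute this image on the tuples with $m$ nonreal pairs and $2k$ negative entries. Tuples with repeated entries contribute nothing, since $A(t)=0$ there.

There are $r!/(m!\,k!\,r_1!)$ ways to choose which pairs $(l,l')$ are nonreal, negative and positive. They contribute equally, because $\chi_\sigma$ and $A$ are invariant under permutations of the pairs. Fix one choice. The $m!$ orderings of the nonreal pairs also contribute equally, which cancels the factor $1/m!$.

Fixing the moduli $q^{s_l}$ of the nonreal pairs restricts the sum to the weights with $\nu_l+\nu_{l'}=s_l$. This replaces $\chi_\sigma$ by the character $\chi$ of the $\xi_s$-isotypic part of $\sigma^{\rm cl}$, a representation of the remaining factors of $H$.

Let $\lambda$ and $\lambda'$ be the ordered tuples of exponents of the positive and the negative entries of $t$. Then

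$$A(t)=\epsilon\,\operatorname{sg}(\lambda)\operatorname{sg}(\lambda')\,|A(t)|,$$

where $|\epsilon|=1$ and $\epsilon$ depends only on $(m,k)$ and the fixed choice. By Lemma 4(b), up to such a constant, the image of $A(t)\,d\psi$ is $|A(t)|\prod_l\vartheta_{s_l}(\theta_l)\,d\theta_l/\pi$ times

$$\frac1{k!\,r_1!}\sum_{\lambda,\lambda'}\operatorname{sg}(\lambda)\operatorname{sg}(\lambda')\,[\chi\,G^+G^-]_{\lambda,\lambda'}.\tag{18}$$

Here the sum is over all orderings of the exponents, and

$$G^+=\prod_{r<i\le p}y_i^{\rho_i}\prod_{\text{positive pairs}}g(y_l,y_{l'}),\qquad G^-=\prod_{\text{negative pairs}}g(y_l,y_{l'})\,(y_{l'}/y_l)^\gamma .$$

The Cauchy–Vandermonde determinant formula gives

$$\sum_{w\in S_{p_1}\times S_{r_1}}\operatorname{sgn}(w)\,wG^+=\pm r_1!\,\mathsf R_{p_1,r_1},\qquad \sum_{w\in S_k\times S_k}\operatorname{sgn}(w)\,wG^-=\pm k!\,\mathsf R_{k,k}\prod_{\text{negative pairs}}(y_{l'}/y_l)^\delta .$$

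The character $\chi$ is invariant under these permutations. So we may group the orderings in (18) into orbits of $S_{p_1}\times S_{r_1}\times S_k\times S_k$. A coefficient vanishes unless the exponents lie in the cosets prescribed in the definition of a parameter. The remaining orbits are the parameters that give $t$. By (14), the expression (18) equals $\pm M_\sigma(t)$, with a sign that depends only on $(m,k)$.

On the support of $\psi$ we have

$$t_1\cdots t_n=q^{2(\sigma_1+\dots+\sigma_n)}=\prod_i x_{\sigma,i}/x_{0,i}.$$

So the absolute values of the four Vandermonde products in (17) may be replaced by the corresponding values of $D$. This proves (16) on each type, up to a constant of modulus one. The types are disjoint and $\mu_\sigma$ is positive, so every constant can be taken equal to $1$. ∎

Formula (16) shows that $D(x_\sigma)\,\mu_\sigma$ is the integer $M_\sigma(t)$ times one measure that does not depend on $\sigma$. This is the form of the classical Plancherel formula for homogeneous vector bundles, with $D(x_\sigma)/D(x_0)$ in place of $\dim\sigma^{\rm cl}$.

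**Corollary 2:** *The joint spectrum of the Laplace operators in the regular representation of $U_q(p,r)$ is the closure of $\mathcal T$.*

*Proof:* The representation of $H$ in (15) is nonzero. By Frobenius reciprocity and Proposition 1, each $t\in\mathcal T$ therefore has $M_\sigma(t)>0$ for some $\sigma$. The number $M_\sigma(t)$ does not depend on the angles. Now apply Theorem 2. ∎

**Corollary 3:** *The space $L^2(\sigma)$ contains an irreducible subrepresentation with infinitesimal character $t$ if and only if $t\in\mathcal T$ has type $(0,k)$ and $M_\sigma(t)>0$. Every $t$ of type $(0,k)$, $0\le k\le r$, occurs for some $\sigma$. In particular, $U_q(p,r)$ has infinitely many discrete series representations.*

*Proof:* The Laplace operators are scalar on an irreducible subrepresentation, so its infinitesimal character is an atom of $\mu_\sigma$. Conversely, by Corollary 1 the eigenspace of an atom is a nonzero finite sum of irreducible representations. The atoms are read off from (16), and the proof of Corollary 2 gives the second assertion. ∎

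*Remark 1:* The series with $k=0$ have the same discrete parameters and the same total $K$-multiplicities as Harish-Chandra's series. Put $q=e^{-\hbar}$ and $\theta=\hbar\nu$, and let $\hbar\to0$. Then $\frac{2\hbar}\pi\vartheta_s(\theta)$ tends to $\tanh(\pi\nu/2)$ if $s+n$ is even, and to $\coth(\pi\nu/2)$ if $s+n$ is odd. The series with $k>0$ have no classical counterpart. They generalize the strange series of quantum $SU(1,1)$ (Ref. 7).

*Remark 2:* For trivial $\sigma$, the measure (16) is the spherical Plancherel measure, whose orthogonal polynomials are the Koornwinder polynomials of Ref. 10. For $n=2$ and $q\le c\le q^{-1}$ it has no atoms, and its total mass is

$$\frac{q^{-1}-q}{(c^{1/2}+c^{-1/2})^2}\cdot\frac2\pi\int_0^\pi\vartheta_0(\theta)\sin\theta\,d\theta=1,$$

as it must be.
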